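\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem*{cited}{Theorem}

\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Semigroups of Order Types]{Every Left-Cancellative Semigroup with a Length is a Semigroup of Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After solving Sierpi\'nski's cube problem, Ervin asked which semigroups can be represented by linear orders under the lexicographical product. We show that a left-cancellative semigroup can be represented whenever it has a homomorphism into the positive cone of a right-ordered group, or into the nonzero ordinals. We also prove a converse for a large class of semigroups. It follows that a cancellative commutative semigroup can be represented if and only if it contains no nontrivial group, that the word problem for products of linear orders is undecidable, and that the countable representable semigroups do not form an analytic set.
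\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{C}$ be a class of structures with an associative product $\times$. A \emph{representation} of a semigroup $S$ in $\mathfrak{C}$ is a family $X_s$, $s \in S$, of pairwise non-isomorphic members of $\mathfrak{C}$ with $X_s \times X_t \cong X_{st}$ for all $s,t$. To know which semigroups have representations is to know every law of the form ``these isomorphisms between products imply that one.'' For some classes there are no laws beyond the obvious ones. Ketonen \cite{Ketonen} represented all countable commutative semigroups by countable Boolean algebras, and Trnkov\'a and Koubek \cite{TK} represented all commutative semigroups by graphs.

The class $(LO,\times)$ of linear orders under the lexicographical product is different. Answering a question of Sierpi\'nski \cite{Sierpinski}, Ervin \cite{Ervin} proved that $X^n \cong X$ implies $X^2 \cong X$ for every order $X$ and $n>1$. Thus no nontrivial finite cyclic group is representable. He ended his paper by observing that Sierpi\'nski's problems on products are cases of a single question.
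\begin{center}
Which semigroups can be represented in $(LO,\times)$?
\end{center}

Earlier work has treated particular relations. Morel \cite{Morel} characterized the orders that cancel on the right. Ervin \cite{Ervin2} constructed distinct order types that divide each other on both sides, and described the general question as wide open. Ervin and Gu \cite{EG} classified the countable solutions of $AX \cong X$. Ervin and Paul \cite{EP} have used ordered groups to study \emph{sums} of orders, and have announced results on left cancellation in products. We know of no earlier general representation theorem for $(LO,\times)$.

In this paper we prove one. A \emph{right-ordered group} is a group $\Gamma$ with a linear order invariant under right multiplication. A \emph{group length} on a semigroup $S$ is a homomorphism $d$ from $S$ into such a group with $d(s)>1$ for all $s$. An \emph{ordinal length} is a homomorphism from $S$ into the nonzero ordinals under addition. A \emph{length} is either of these. It need not be injective.

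\begin{mt}
Every left-cancellative semigroup that has a length can be represented in $(LO,\times)$.
\end{mt}

For example, the positive cone of every right-ordered group is representable. In particular there are pairwise non-isomorphic orders $X_r$, indexed by the positive reals, with $X_rX_s \cong X_{r+s}$. The positive braid monoids are representable, as is every left-cancellative monoid defined by length-preserving relations. So is $\mathbb{Z}_{>0} \times G$ for \emph{every} group $G$. The case $G=\mathbb{Z}_n$ gives commuting orders with $X^k \cong Y^k$ exactly when $n$ divides $k$, and hence the examples that Sierpi\'nski asked for in the problems listed as Questions 1 and 2 in \cite[Section 7]{Ervin}.

Right-ordered groups are not an artifact of the proof. Call a semigroup \emph{reversible} if any two of its elements have a common left multiple and a common right multiple. The cancellative reversible semigroups are those that have a two-sided group of fractions.

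\begin{thA}
Let $S$ be a cancellative reversible semigroup without identity in which every element is a product of two elements. Then $S$ can be represented in $(LO,\times)$ if and only if $S$ has a group length.
\end{thA}

For commutative semigroups the hypothesis on products can be dropped, and we obtain a cancellative counterpart of the theorems of Ketonen and Trnkov\'a--Koubek.

\begin{thB}
Let $S$ be a cancellative commutative semigroup, or more generally a subsemigroup of a nilpotent group. Then $S$ can be represented in $(LO,\times)$ if and only if $S$ contains no nontrivial group.
\end{thB}

We do not characterize all representable semigroups. Our last two theorems limit the form that a characterization could take.

\begin{thC}
There is a finite set $\Sigma$ of equations between products of variables for which it is undecidable whether a given equation holds for all linear order types that satisfy $\Sigma$. In particular, the existential theory of $(LO,\times)$ is undecidable.
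\end{thC}

\begin{thD}
The set of representable semigroups with underlying set $\omega$ is not analytic. Moreover, there is a countable semigroup that is not representable although all of its finitely generated subsemigroups are.
\end{thD}

Theorem C may be compared with the result of B\`es and Choffrut \cite{BC} that multiplication of the successor ordinals below a fixed ordinal less than $\varepsilon_0$ has a decidable existential theory.

Two arguments from \cite{Ervin} are essential to our proofs. The first finds a fixed point of an automorphism of $(\omega_1^*+\omega_1)^\omega$ by intersecting clubs alternately on the right and on the left. Lemma \ref{matching} is an extension of it. The second covers an order $X \cong XA$ by increasing unions of copies of the powers of $A$, and we reuse it in Proposition \ref{cover}. The idea of letting a finite change at the start of a sequence alter the order inserted at its end also comes from \cite{Ervin, Ervin2}.

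Section 2 fixes terminology and reduces the main theorem to two properties of a family of orders. In Section 3 we build the order $L$ that serves as an alphabet. Section 4 treats ordinal lengths, where the proof is short, and Section 5 treats group lengths. Theorems A and B are proved in Section 6, and Theorems C and D in Section 7. Section 8 lists some problems. We work in ZFC.

\section{Preliminaries}

\subsection{Terminology}
``Order'' means linear order, and ``representable'' means representable in $(LO,\times)$. As in \cite{Ervin}, $X(I_x)$ denotes the \emph{replacement} in which each $x \in X$ is replaced by the order $I_x$. The product $XY$ is the replacement in which every $I_x$ is $Y$, and $X^*$ is the reverse of $X$. An \emph{interval} is a convex subset. We write $X \sqsubseteq Y$ if $X$ is isomorphic to an interval of $Y$. Note that $X \sqsubseteq Y$ implies $XZ \sqsubseteq YZ$, and that $Y \sqsubseteq XY$ when $X$ is nonempty.

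Let $I$ be a nonempty interval of $X$. Its \emph{right end} is the smallest initial segment of $X$ containing $I$, and its \emph{left end} is the smallest final segment of $X$ containing $I$. An isomorphism $f:X \to X'$ \emph{matches $I$ with $I'$ on the right} if it maps the right end of $I$ onto the right end of $I'$, and similarly on the left. It matches them on both sides exactly when $f[I]=I'$.

We use the following classical result; see \cite[Section 2.3]{Ervin}.

\begin{cited}
(Lindenbaum) Two orders are isomorphic if the first is isomorphic to an initial segment of the second and the second to a final segment of the first.
\end{cited}

A representation of a left-cancellative semigroup with more than one element never uses the empty order, since $X_s=\emptyset$ would give $st=s$ for all $t$. The orders we construct are infinite, so an identity element can always be added to our representations as the one-point order.

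\subsection{States}

\begin{lemma}\label{states}
Let $S$ be a left-cancellative semigroup with a length. There are a set $P$, a transitive left action of a group $G$ on $P$, a right action of $S$ on $P$ commuting with that of $G$, and a point $o \in P$ such that $s \mapsto os$ is injective.
\end{lemma}

\begin{proof}
Because $S$ has a length, $st \neq s$ for all $s,t \in S$. Hence the monoid $S^1$ obtained by adjoining an identity is left-cancellative. Fix an infinite set $D$ larger than $S^1$, let $P$ be the set of injections $S^1 \to D$, and let the symmetric group $G$ of $D$ act on $P$ by composition. This action is transitive. Define $ps$ by $(ps)(x)=p(sx)$, which is injective by left cancellation. Any $o \in P$ works, since $(os)(1)=o(s)$.
\end{proof}

Fix $S$, a length $d$, and $P,G,o$ as in the lemma until the end of Section 5. We call the members of $P$ \emph{states}. For every possible length $\gamma$ and every state $p$ we shall define an order $X(\gamma,p)$ so that
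\begin{gather}
X(\gamma,p)\,X(\delta,os) \cong X(\gamma\delta,ps) \quad\text{for all } s \in S, \label{prod}\\
X(\gamma,p) \cong X(\gamma',p') \quad\text{only if}\quad \gamma=\gamma' \text{ and } p=p'. \label{rigid}
\end{gather}
For ordinal lengths, $\gamma\delta$ is to be read as $\gamma+\delta$. The orders $X_s=X(d(s),os)$ then represent $S$.

\section{An order $L$ such that $L_pL \cong L$ for every state $p$}

\subsection{The construction}
Let $\Lambda$ be a nonempty set of \emph{labels}, to be specified later. Choose distinct infinite regular cardinals $\lambda_\ell \geq |G|$ for $\ell \in \Lambda$. Choose maps $\theta_\ell:\lambda_\ell+1 \to G$ such that $\theta_\ell(0)=\theta_\ell(\lambda_\ell)=1$ and every element of $G$ is taken cofinally often below $\lambda_\ell$.

A \emph{color} is a pair $(\ell,\xi)$ with $\xi<\lambda_\ell$. Let $\lambda$ be the number of colors and let $\kappa=\lambda^+$. Partition $\kappa$ into $\lambda$ stationary sets, one for each color. Let $A=\kappa^*+\kappa$, write $-\alpha$ for the copy of $\alpha<\kappa$ in $\kappa^*$, and give $-\alpha$ the color of $\alpha$.

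An \emph{$\ell$-piece} is a sequence of elements of $A$ whose colors are, in order, the pairs $(\ell,\xi)$ with $\eta \leq \xi<\zeta$, for some $\eta<\zeta \leq \lambda_\ell$. Its \emph{value} is $\theta_\ell(\zeta)\theta_\ell(\eta)^{-1}$. The piece is \emph{terminal} if $\zeta=\lambda_\ell$, and \emph{full} if in addition $\eta=0$. Full pieces have value $1$.

\begin{definition}
Let $V$ be the set of finite concatenations of non-terminal pieces, including the empty sequence. Let $L$ be the set of sequences $vu$ in which $v \in V$ and $u$ is a terminal piece. The members of $L$ are called \emph{letters}. If $u$ is an $\ell$-piece, the \emph{label} of $vu$ is $\ell$.
\end{definition}

The sets $V$ and $L$ are disjoint, and every proper initial segment of a letter lies in $V$. So two distinct letters have a first difference, and we order $L$ lexicographically. We have $vv' \in V$ and $vu \in L$ for $v,v' \in V$ and $u \in L$. Each one-term sequence lies in $V$, and deleting a proper initial segment from a letter leaves a letter.

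If a member $u$ of $V \cup L$ is the concatenation of pieces with values $g_1,\ldots,g_n$, put $\varphi(u)=g_n\cdots g_1$. This is well defined, since two decompositions have a common refinement and splitting a piece does not change the product. Thus
\[
\varphi(vu)=\varphi(u)\varphi(v).
\]

For a state $p$, let $L_p$ be the set of $v \in V$ such that $\varphi(v)p=o$ and no proper initial segment of $v$ has this property. We order $L_p$ lexicographically as well. In particular $L_o$ is a single point.

\begin{lemma}\label{alphabet}
\,
\begin{enumerate}
\item[1.] For every state $p$, concatenation is an isomorphism $L_pL \to L$.
\item[2.] Every automorphism of $L$ preserves labels.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) By the choice of $\theta_\ell$, the proper initial segments of a letter take every value in $G$. Since $G$ is transitive, each letter has a shortest proper initial segment $v$ with $\varphi(v)p=o$. Hence concatenation is a bijection, and it clearly preserves the order.

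(2.) Let $u$ have label $\ell$, so that its length has cofinality $\lambda_\ell$. As $A$ has no least element, for each position of $u$ there is a smaller letter that first differs from $u$ at that position. A set of smaller letters is cofinal below $u$ exactly when their first differences from $u$ are cofinal in the length of $u$. So the set of predecessors of $u$ has cofinality $\lambda_\ell$, and this determines $\ell$.
\end{proof}

\subsection{The matching lemma}
We consider two kinds of interval in an order $X$, both called \emph{blocks}. An \emph{inner block} is an interval given as a replacement $L(I_u)$ with every $I_u$ nonempty. A \emph{final block with state $p$} is an interval given as a copy of $L_p$.

In either case, let $\langle v \rangle$ denote the interval consisting of those points of the block whose index in $L$ or $L_p$ extends $v$. If $v$ is a proper initial segment of an index, we call $\langle v \rangle$ a \emph{node}. A node is the sum, in order type $A$, of its \emph{children} $\langle v\alpha \rangle$, $\alpha \in A$, and all of these are nonempty. For final blocks this follows from Lemma \ref{alphabet}, which shows that a member of $V$ with no proper initial segment in $L_p$ extends to a member of $L_p$. In particular every node has cofinality and coinitiality $\kappa$.

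\begin{lemma}\label{matching}
Suppose an isomorphism $f:X \to X'$ matches a node $\langle v \rangle$ of a block of $X$ with a node $\langle v' \rangle$ of a block of $X'$ on the right. Then one of the following holds.
\begin{enumerate}
\item[1.] Both blocks are inner, and for every label $\ell$ there is a full $\ell$-piece $u$ such that $f[I_{vu}]=I'_{v'u}$.
\item[2.] Both blocks are final, and their states $p,p'$ satisfy $\varphi(v)p=\varphi(v')p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider any two nodes that are matched on the right. For $\alpha<\kappa$, let $E_\alpha \subseteq X$ and $E'_\alpha \subseteq X'$ be the sets of points lying to the left of their $\alpha$th children. The sequences $(f[E_\alpha])_{\alpha<\kappa}$ and $(E'_\alpha)_{\alpha<\kappa}$ are strictly increasing continuous chains of initial segments of $X'$ with the same union. As $\kappa$ is regular and uncountable, they agree on a club. Every color is stationary, so there is an $\alpha$ of any prescribed color such that the $\alpha$th children are matched on the left. Symmetrically, two nodes matched on the left have children with a common index $-\alpha$, of any prescribed color, that are matched on the right.

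Fix $\ell$. We choose the terms of a sequence $u$ recursively, giving the $\xi$th term the color $(\ell,\xi)$. We maintain that
\[
J_\xi=\langle v(u\res\xi) \rangle \quad\text{and}\quad J'_\xi=\langle v'(u\res\xi) \rangle
\]
are nonempty and are matched on the right if $\xi$ is even and on the left if $\xi$ is odd. As long as both are nodes, the previous paragraph supplies the next term. At a limit $\xi \leq \lambda_\ell$, the interval $J_\xi$ is nonempty and is the intersection of the earlier intervals. It is therefore the intersection of the right ends from the earlier even stages and the left ends from the earlier odd stages. The same is true of $J'_\xi$, so $f[J_\xi]=J'_\xi$.

Suppose that at some stage $\xi<\lambda_\ell$ one of the two intervals is not a node. Then it is a single point of a final block. The other interval is matched with it on one side, so it has an endpoint and is also a single point of a final block. Hence $\varphi(u\res\xi)\varphi(v)p=o=\varphi(u\res\xi)\varphi(v')p'$, and (2.) holds.

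Otherwise we obtain a full piece $u$. Neither block is final, because the letters $vu$ and $v'u$ have a proper initial segment in every $L_q$. The last stage gives $f[I_{vu}]=I'_{v'u}$. For inner blocks this is the outcome for every $\ell$, so (1.) holds.
\end{proof}

Taking $v$ and $v'$ empty, and recalling that $L_p$ is a node unless $p=o$, we obtain the following.

\begin{lemma}\label{final}
If $L_p \cong L_{p'}$ then $p=p'$. No $L_p$ is isomorphic to an inner block.
\end{lemma}

\section{Representing semigroups with an ordinal length}

In this section a single label suffices. For an ordinal $\gamma>0$, let $W_\gamma$ be the lexicographically ordered set of sequences $x \in L^\gamma$ in which all but finitely many letters have value $1$. Let $\varphi(x)$ be the product of the values of the letters of $x$, with later letters on the left. Define
\[
X(\gamma,p)=W_\gamma(L_{\varphi(x)p}).
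\]
Informally, we start in state $p$, read $\gamma$ letters, and then read as much of one more letter as is needed to reach state $o$. In a product, the next factor completes the unfinished letter.

\begin{theorem}\label{ordinalcase}
Every left-cancellative semigroup with an ordinal length is representable.
\end{theorem}

\begin{proof}
We first check \eqref{prod}. Given $(x,v) \in X(\gamma,p)$ and $y \in W_\delta$, let $y^v$ be the result of replacing the first letter $u$ of $y$ by $vu$. By Lemma \ref{alphabet}, the map $(x,v,y) \mapsto xy^v$ is an isomorphism of $X(\gamma,p)W_\delta$ with $W_{\gamma+\delta}$. Since $\varphi(v)\varphi(x)p=o$, we have
\begin{equation}\label{state}
\varphi(xy^v)\,ps=\varphi(y)\varphi(v)\varphi(x)\,ps=\varphi(y)\,os.
\end{equation}
So the order replacing $(x,v,y)$ in $X(\gamma,p)X(\delta,os)$ is the same as the order replacing $xy^v$ in $X(\gamma+\delta,ps)$. This gives \eqref{prod}.

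For \eqref{rigid}, let $f:X(\gamma,p) \to X(\gamma',p')$ be an isomorphism, with $\gamma \leq \gamma'$. We choose a sequence $x$ of $\gamma$ full pieces so that, for each $\beta \leq \gamma$, $f$ maps the interval of points beginning with $x\res\beta$ onto the interval of points beginning with $x\res\beta$. For $\beta<\gamma$ both intervals are inner blocks, and Lemma \ref{matching} gives the next letter. At limits we take intersections, which are nonempty because full pieces have value $1$.

At stage $\gamma$ the first interval is a copy of $L_p$. The second is an inner block if $\gamma<\gamma'$, and a copy of $L_{p'}$ if $\gamma=\gamma'$. Now apply Lemma \ref{final}.
\end{proof}

\section{Representing semigroups with a group length}

Suppose now that $d$ takes values in a right-ordered group $\Gamma$. We shall index letters by the interval $(1,\gamma]$ of $\Gamma$ and read them from the top down. The difficulty is that the index set of a lexicographical power need not be recoverable from the order; see \cite{HKM} for examples. We will arrange that when a word passes a gap of $\Gamma$, the labels just below the gap record the labels just above it. This will force isomorphisms to respect the indexing.

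Replacing $\Gamma$ by the lexicographically ordered group $\Gamma\times\mathbb{Z}$, we may assume that each $a \in \Gamma$ has an immediate successor and an immediate predecessor $a^-$. We call the elements of $\Gamma$ \emph{levels}.

\subsection{Words}
A \emph{gap} is a nonempty proper initial segment $c$ of $\Gamma$ with no greatest element. Equivalently, by our assumption, it is one whose complement has no least element. A gap \emph{splits} an interval that meets both $c$ and its complement. A statement holds \emph{just below} $c$ if it holds on a nonempty final segment of $c$, and \emph{just above} $c$ if it holds on a nonempty initial segment of $\Gamma\setminus c$.

The \emph{germ} at $c$ of a function defined just above $c$ consists of $c$ together with the class of the function under agreement just above $c$. The group $\Gamma$ acts on functions by translation, $(x\cdot\delta)(a\delta)=x(a)$, and hence on germs. A germ is \emph{free} if its stabilizer is trivial.

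Let $\mu=2^{|\Gamma|}$. We take $\Lambda=\mu\times\Gamma$ as the set of labels, with $\Gamma$ acting by right multiplication on the second coordinate. This action is free and has $\mu$ orbits. There are at most $\mu$ germs of $\Lambda$-valued functions. We may therefore fix a $\Gamma$-equivariant injection
\[
\pi:\{\text{free germs of $\Lambda$-valued functions}\} \to \Lambda.
\]
Construct $L$ from $\Lambda$ as in Section 3, and note that $|\Gamma|<\mu\leq\lambda<\kappa$. The \emph{label germ} of an $L$-valued function $x$ is the germ of the function that sends $a$ to the label of $x(a)$.

Fix a full $\ell$-piece $e_\ell$ for each label $\ell$. For $k \in \Lambda$ define $e^k:\Gamma \to L$ by
\[
e^k(a)=e_{ka^{-1}}.
\]
Then $e^k\cdot\delta=e^{k\delta}$. If $k \neq k'$, then $e^k$ and $e^{k'}$ have different labels at every level. In particular the label germs of $e^k$ are free.

Suppose that $x$ has a free label germ at $c$. If $x=e^k$ just above $c$ for some $k$, the \emph{exit} of $x$ at $c$ is this $k$. Otherwise the exit is the image of the label germ under $\pi$.

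\begin{definition}
A \emph{word} on an interval $I \subseteq \Gamma$ is a function $x:I \to L$ with the following property. At every gap $c$ that splits $I$, the label germ of $x$ is free, and $x=e^k$ just below $c$, where $k$ is the exit of $x$ at $c$. For $\gamma>1$, let $W_\gamma$ be the set of words on $(1,\gamma]$.
\end{definition}

Each $e^k$ is a word. Since the definition is local at gaps and is equivariant, words are preserved by restriction to subintervals, by translation, by increasing unions, and by changing a single letter. The union of words on two adjacent intervals is a word, provided that the cut between the intervals is not a gap.

Distinct $x,y \in W_\gamma$ have a greatest level of difference. Otherwise their levels of difference would be cofinal in a gap $c$ that splits $(1,\gamma]$. But $x$ and $y$ would agree above $c$, so they would have the same exit and agree just below $c$. We order $W_\gamma$ by comparing letters at the greatest level of difference.

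A \emph{prefix} is the restriction of a member of $W_\gamma$ to a final segment of $(1,\gamma]$. Every word on an interval $(a,\gamma]$ with $a \geq 1$ is a prefix. Say that a level $a$ is \emph{fresh} in a word $w$ if no label of $w$ at a greater level lies in the $\Gamma$-orbit of the label of $w(a)$. Since $\mu>|\Gamma|$, any word leaves some orbit unused.

\begin{lemma}\label{fresh}
Let $c$ be a gap that splits $(1,\gamma]$, and let $w$ be a word on $(1,\gamma]\setminus c$ whose fresh levels are coinitial in its domain. Then the label germ of $w$ at $c$ is free, the exit of $w$ at $c$ is the image of this germ under $\pi$, and $w$ is a prefix.
\end{lemma}

\begin{proof}
Suppose $\delta \neq 1$ fixes the label germ. Then, for $a$ just above $c$, the word $w$ is defined and has the same label at $a$, $a\delta$ and $a\delta^{-1}$. By right invariance one of the last two levels is greater than $a$, so $a$ is not fresh. This is a contradiction. The labels of any $e^k$ lie in a single orbit, so $w$ does not equal any $e^k$ just above $c$, and the exit is given by $\pi$. If $k$ is the exit, we can extend $w$ to $(1,\gamma]$ by $e^k$.
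\end{proof}

\subsection{The value of a word}
A word may have infinitely many letters of nontrivial value, so we have to say how these values are multiplied.

\begin{lemma}\label{value}
One can assign an element $\varphi(x) \in G$ to each word $x$ on a nonempty interval $(a,b]$ so that the following hold.
\begin{enumerate}
\item[1.] A one-letter word has the value of its letter.
\item[2.] $\varphi(x\cdot\delta)=\varphi(x)$ for all $\delta \in \Gamma$.
\item[3.] If $x$ is a word on $(b,b']$ and $y$ is a word on $(a,b]$, then $\varphi(x\cup y)=\varphi(y)\varphi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the germs of pairs $(x,\rho)$ in which $x$ is $L$-valued with a free label germ and $\rho$ is $G$-valued. The group $\Gamma\times G$ acts freely on these germs, with $\Gamma$ translating both functions and $G$ multiplying $\rho$ on the right. By choosing orbit representatives we obtain a $G$-valued function $F$ on these germs that is invariant under $\Gamma$ and satisfies $F(x,\rho g)=F(x,\rho)g$. We require that $F(e^k,g)=g$ when the second function has the constant value $g$. This is possible because the requirement is an equivariant prescription on an invariant set of germs.

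A \emph{run} of a word $x$ on $I$ is a function $\rho:I \to G$ such that
\begin{itemize}
\item $\rho(m^-)=\varphi(x(m))\rho(m)$ whenever $m,m^- \in I$, and
\item just below each gap $c$ that splits $I$, $\rho$ is constant and equals the value of $F$ on the germ of $(x,\rho)$ at $c$.
\end{itemize}
Suppose $I$ has a greatest element $b$. Two runs that agree at $b$ are equal: by the first condition they have no greatest level of difference, and by the second their levels of difference are not cofinal in a gap.

There is a run with $\rho(b)=1$. To see this, take the union of all such runs of restrictions of $x$ to final segments of $I$. It is a run on a final segment $J$. Suppose $J \neq I$. If $J$ has a least element, the first condition extends the run by one level. If not, $J$ ends at a gap, and just below this gap $x$ equals some $e^k$. We extend the run there by the constant that the second condition prescribes. The result is a run, because the letters of $e^k$ have value $1$ and $F(e^k,g)=g$. Either way the definition of $J$ is contradicted.

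It follows that the runs of $x$ are exactly the right multiples of a single run. If $m$ is the least element of $(a,b]$, we may therefore put
\[
\varphi(x)=\varphi(x(m))\rho(m)\rho(b)^{-1}
\]
for any run $\rho$. The three properties hold because translates and restrictions of runs are runs.
\end{proof}

\subsection{The orders $X(\gamma,p)$}
As before, we define
\[
X(\gamma,p)=W_\gamma(L_{\varphi(x)p}).
\]

Given $(x,v) \in X(\gamma,p)$ and $y \in W_\delta$, let $y^v$ be the result of replacing the top letter $u=y(\delta)$ by $vu$. The translate $x\cdot\delta$ is a word on $(\delta,\gamma\delta]$. By Lemma \ref{alphabet} and the closure properties of words,
\[
(x,v,y) \mapsto (x\cdot\delta)\cup y^v
\]
is an isomorphism of $X(\gamma,p)W_\delta$ with $W_{\gamma\delta}$. By Lemma \ref{value} the image has value $\varphi(y)\varphi(v)\varphi(x)$. The computation \eqref{state} now proves \eqref{prod}.

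To prove \eqref{rigid} we need some notation for $X=X(\gamma,p)$. We regard a point $(x,v)$ as the function $z$ on $[1,\gamma]$ that extends $x$ by $z(1)=v$. For $z \neq z'$, let $h(z,z')$ be their greatest level of difference. For a prefix $w$, let $[w]$ be the interval of points that extend $w$.

If $w$ has domain $(a,\gamma]$, then $[w]$ is an inner block when $a>1$ and a final block when $a=1$. Its nodes are the \emph{nodes of $X$ of level $a$}. The level of a node is the greatest value that $h$ takes on it.

\begin{lemma}\label{nodes}
\,
\begin{enumerate}
\item[1.] Every initial segment of $X$ of cofinality $\kappa$ is the right end of a unique node.
\item[2.] If a node has a nonempty final segment contained in $[w]$, then its level is not in the domain of $w$, and the whole node is contained in $[w]$.
\item[3.] If $z<z'$, then $h(z,z')$ is the greatest among $1$ and the levels of the nodes whose right ends contain $z$ but not $z'$.
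\end{enumerate}
\end{lemma}

\begin{proof}
(1.) If two distinct nodes meet, one is contained in a child of the other and is bounded in it. This gives uniqueness.

Let $(z_i)_{i<\kappa}$ be strictly increasing and cofinal in the given segment. A point of $X$ is an array of elements of $A$, indexed by \emph{places} consisting of a level and a position in the sequence at that level. Order the places as they are read, by decreasing level and then by increasing position. Every letter is shorter than the $\omega$-fold sum $\lambda+\lambda+\cdots$, so there are fewer than $\kappa$ places.

Let $\Delta(i,j)$ be the first place at which $z_i$ and $z_j$ differ. For $i<j<k$ we have $\Delta(i,k)=\min(\Delta(i,j),\Delta(j,k))$. A monotone $\kappa$-sequence with fewer than $\kappa$ values is eventually constant. Hence $\Delta(i,j)$ has an eventual value $\Delta(i)$ as $j$ increases. The sequence $\Delta(i)$ is weakly increasing, so it has an eventual value $\Delta$. All sufficiently late $z_i$ agree before $\Delta$, and so lie in the node that branches at $\Delta$. Their entries at $\Delta$ are weakly increasing and not eventually constant. Bounded intervals of $A$ have size less than $\kappa$, so these entries are cofinal in $A$, and the $z_i$ are cofinal in the node.

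(2.) If the level of the node were in the domain of $w$, then $[w]$ would meet at most one child. So it is not, and all points of the node agree on the domain of $w$.

(3.) Let $a=h(z,z')$ and $w=z\res(a,\gamma]$. A node whose right end contains $z$ but not $z'$ has a nonempty final segment in $[z,z'] \subseteq [w]$, so its level is at most $a$ by (2.). Suppose $a>1$, and let $v$ be the initial segment of $z(a)$ up to and including its first difference from $z'(a)$. Letters have limit length, so $\langle v \rangle$ is a node of the block $[w]$. It contains $z$ and lies to the left of $z'$.
\end{proof}

\subsection{Recovering $\gamma$ and $p$}
Fix an isomorphism $f$ from $X=X(\gamma,p)$ to $X'=X(\gamma',p')$. We write $[w]'$ for the interval of $X'$ determined by a prefix $w$. By Lemma \ref{nodes}, each node $N$ of $X$ is matched on the right with a unique node $N^f$ of $X'$, and $N \mapsto N^f$ is a bijection. Call $N$ \emph{displaced} if $N$ and $N^f$ have different levels.

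The same lemma gives the following fact.
\begin{itemize}
\item[($*$)] If $f$ maps $[w]$ onto $[w']'$, then $N \mapsto N^f$ is a bijection between the nodes contained in these intervals. If moreover no node contained in $[w]$ is displaced, then $f$ preserves $h$ on $[w]$.
\end{itemize}

\begin{proposition}\label{levels}
No node is displaced.
\end{proposition}

\begin{proof}
Suppose otherwise. For every ordinal $i$ we construct prefixes $w_i$ and $w'_i$, strictly increasing with $i$, such that $f$ maps $[w_i]$ onto $[w'_i]'$ and $[w_i]$ contains a displaced node. This is absurd, since $\Gamma$ is a set. Let $w_0$ and $w'_0$ be empty.

\emph{Successor stages.} Choose a displaced node $N \subseteq [w_i]$. Say $N$ is the node $\langle v \rangle$ of the block $[w]$ and has level $a_i$, and $N^f$ is the node $\langle v' \rangle$ of the block $[w']'$ and has level $a'_i \neq a_i$. Then $w$ extends $w_i$, and $w'$ extends $w'_i$ by ($*$). The two levels are not both $1$, so by Lemma \ref{matching} both blocks are inner.

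Choose a label $\ell_i$ whose orbit is used in neither $w$ nor $w'$, and let $u$ be the full $\ell_i$-piece given by that lemma. Let $w_{i+1}$ extend $w$ by the letter $vu$ at level $a_i$, and let $w'_{i+1}$ extend $w'$ by $v'u$ at level $a'_i$. Then $f$ maps the block $[w_{i+1}]$ onto the block $[w'_{i+1}]'$. The levels of these blocks are the predecessors of $a_i$ and $a'_i$, which are distinct. So at least one block is inner, and hence neither is a single point. Thus both blocks are nodes, and $[w_{i+1}]$ is displaced.

\emph{Limit stages.} Let $j$ be a limit, and let $w_j$ and $w'_j$ be the unions of the earlier prefixes. Their domains end at gaps $c$ and $c'$. The levels $a_i$ are fresh in $w_j$ and the levels $a'_i$ are fresh in $w'_j$. By Lemma \ref{fresh}, both words are prefixes, and their exits $k$ and $k'$ are the images of their label germs under $\pi$. Taking intersections shows that $f$ maps $[w_j]$ onto $[w'_j]'$.

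We claim that $k \neq k'$. Otherwise the label germs are equal, since $\pi$ is injective. Then for all large $i<j$, both words have the label $\ell_i$ at both of the levels $a_i$ and $a'_i$. Freshness in $w_j$ gives $a'_i \leq a_i$, and freshness in $w'_j$ gives $a_i \leq a'_i$. But $a_i \neq a'_i$.

Suppose that $[w_j]$ contains no displaced node. By ($*$), $f$ preserves $h$ on $[w_j]$. Any single letter of a word can be changed, so the values greater than $1$ that $h$ takes on $[w_j]$ are exactly the levels greater than $1$ in $c$. The same holds for $[w'_j]'$ and $c'$. Hence $c=c'$.

Fix $z \in [w_j]$ and a level $a>1$ in $c$. Because $f$ preserves $h$, it maps the block $[z\res(a,\gamma]]$ onto the block $[f(z)\res(a,\gamma']]'$, and two points of the first block have the same letter at $a$ exactly when their images do. Thus $f$ induces an automorphism of $L$ that sends $z(a)$ to $f(z)(a)$. By Lemma \ref{alphabet} these two letters have the same label. For $a$ just below $c$ this says that $ka^{-1}=k'a^{-1}$, contradicting the claim. So $[w_j]$ contains a displaced node, and the construction continues.
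\end{proof}

\begin{theorem}\label{groupcase}
Every left-cancellative semigroup with a group length is representable.
\end{theorem}

\begin{proof}
It remains to prove \eqref{rigid}. By Proposition \ref{levels} and ($*$), $f$ preserves $h$ everywhere. The greatest value of $h$ on $X$ is $\gamma$, so $\gamma=\gamma'$.

To compare the states, we construct a strictly increasing transfinite sequence of prefixes $w_i$, with domains $(a_i,\gamma]$, such that $f$ maps $[w_i]$ onto $[w_i]'$. Start with the empty prefix. If $a_i>1$, use Lemma \ref{matching} to add the same full piece on both sides at level $a_i$, choosing its label so that this level is fresh.

At a limit $j$, the union $w$ of the earlier prefixes ends at a gap $c$. It is a prefix by Lemma \ref{fresh}, and $f$ maps $[w]$ onto $[w]'$. Choose $z \in [w]$. Both $z$ and $f(z)$ extend $w$, so they have the same exit at $c$. Hence they agree on $(a_j,\gamma]$ for some $a_j \geq 1$ in $c$. Let $w_j$ be this common restriction. Since $f$ preserves $h$, it maps $[w_j]$ onto $[w_j]'$.

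The construction must stop, and it can stop only when $a_i=1$. For $x=w_i \in W_\gamma$ we then have $L_{\varphi(x)p} \cong L_{\varphi(x)p'}$. By Lemma \ref{final}, $\varphi(x)p=\varphi(x)p'$, and so $p=p'$.
\end{proof}

Theorems \ref{ordinalcase} and \ref{groupcase} together are the main theorem.

\section{When a representation yields a length}

In this section we extract a right-ordered group from a representation. We begin with three facts about arbitrary orders.

\subsection{Absorption and comparability}

\begin{lemma}\label{absorb}
Let $C,D,Y$ be nonempty orders with $CY \sqsubseteq Y$ and $DY \sqsubseteq Y$. Suppose that $C$ and $D$ have the same coinitiality and the same cofinality, each of which is $1$ or $\omega$. Then $CY \cong DY$.
\end{lemma}

\begin{proof}
We use two consequences of Lindenbaum's theorem.

(a) If $K$ is an initial segment of $U$ and $U \sqsubseteq K$, then $U$ is isomorphic to an initial segment of $K$. Indeed, write $U=K+M$ and $K \cong I+K+M+J$. The theorem gives $I+K \cong K$, so $K \cong U+J$.

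(b) If $Y+M+Y \sqsubseteq Y$, then $Y+M+Y \cong Y$. This follows from (a) and the theorem.

We claim that $CY$ and $DY$ have initial segments isomorphic to a single order $K$ with $Y \sqsubseteq K$. If $C$ and $D$ have least elements, take $K=Y$. Otherwise a coinitial sequence in $C$ gives
\[
CY \cong \cdots+Y+M_2+Y+M_1+Y+M_0,
\]
where $Y+M_n+Y \cong Y$ for $n \geq 1$ by (b). Put $R=M_1$. Rewriting each displayed copy of $Y$ as $Y+R+Y$ and regrouping, we get
\[
CY \cong \cdots+R+(Y+M_2+Y)+R+(Y+M_1+Y)+R+Y+M_0.
\]
So $CY$ begins with $K=\omega^*(Y+R)$. The same argument, with the same $R$, applies to $DY$. This proves the claim.

Now $CY \sqsubseteq Y \sqsubseteq K$. By (a), $CY$ is isomorphic to an initial segment of $K$, and hence of $DY$. Symmetrically, $DY$ is isomorphic to a final segment of $CY$. Apply Lindenbaum's theorem once more.
\end{proof}

\begin{proposition}\label{cover}
Let $U_n$ and $B_n$ be nonempty orders with $U_n \cong U_{n+1}B_n$ for all $n<\omega$. There is an $n$ such that, for every order $Y$,
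\[
U_nY \sqsubseteq Y \ \text{ and } \ U_nB_nY \sqsubseteq Y \quad\Longrightarrow\quad U_nY \cong U_nB_nY.
\]
\end{proposition}

\begin{proof}
After discarding finitely many terms, we may assume that either every $B_n$ has a least element or infinitely many do not, and likewise for greatest elements. We show that $n=0$ then works. We may take $Y$ nonempty.

Composing the given isomorphisms yields $U_0 \cong U_nB_{n-1}\cdots B_0$. The fibers of the resulting maps $U_0 \to U_n$ form successively coarser partitions of $U_0$ into intervals. Given a point of $U_0$, let $C_n$ be its fiber over $U_n$ and let $C=\bigcup_n C_n$. The intervals $C$ obtained in this way partition $U_0$. Moreover $C_{n+1} \cong B_nC_n$, with $C_n$ corresponding to one of the $B_n$ copies.

Suppose $C_n$ is an initial segment of $C_{n+1}$ for all large $n$. Then all but finitely many $B_n$ have least elements, so all do. Hence every $C_n$ has a least element, and so do $C$ and $CB_0$. In the other case $C$ has coinitiality $\omega$, and so does $CB_0$. The same alternatives hold on the right.

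Since $CY \sqsubseteq U_0Y \sqsubseteq Y$ and $CB_0Y \sqsubseteq U_0B_0Y \sqsubseteq Y$, Lemma \ref{absorb} gives $CY \cong CB_0Y$. Summing over the intervals $C$ gives $U_0Y \cong U_0B_0Y$.
\end{proof}

\begin{lemma}\label{compare}
If $UB \cong U'B'$, where all four orders are nonempty, then $B \sqsubseteq B'$ or $B' \sqsubseteq B$ or $U \cong U'$.
\end{lemma}

\begin{proof}
The product is partitioned into copies of $B$ indexed by $U$, and also into copies of $B'$ indexed by $U'$. If the first two alternatives fail, no copy of either kind lies inside a copy of the other kind. Then each copy meets exactly two copies of the other kind, one protruding to its left and one to its right. Send each copy of $B$ to the copy of $B'$ protruding to its right. This map is increasing, and its inverse sends each copy of $B'$ to the copy of $B$ protruding to its left. So $U \cong U'$.
\end{proof}

\subsection{Ordering the group of fractions}
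By Ore's theorem \cite[Section 1.10]{CP}, a cancellative reversible semigroup $S$ embeds in a group $H$ with $H=SS^{-1}=S^{-1}S$. Call $s \in S$ \emph{infinitely factorable} if there are $s_n,b_n \in S$ with
\[
s_0=s, \qquad s_n=s_{n+1}b_n, \qquad b_n \neq 1 \qquad (n<\omega).
\]

\begin{theorem}\label{preorder}
Let $S$ be a representable cancellative reversible semigroup with more than one element. Then $H$ has a total preorder $\preceq$, invariant under right multiplication, such that $1 \preceq s$ for every $s \in S$ and $1 \prec s$ for every infinitely factorable $s \in S$.
\end{theorem}

\begin{proof}
Fix a representation $(X_s)$. Any two of its members are comparable under $\sqsubseteq$. Indeed, given $b \neq b'$, choose $a,a'$ with $ab=a'b'$. Then $a \neq a'$ by cancellation, and Lemma \ref{compare} applies.

For $g,g' \in H$, put $g \preceq g'$ if there is a \emph{witness} $z \in S$ such that $gz,g'z \in S$ and $X_{gz} \sqsubseteq X_{g'z}$. If $z$ is a witness, so is every element of $zS$. Hence finitely many inequalities have a common witness, and $\preceq$ is transitive. For any $g,g'$ there is a $z \in S$ with $gz,g'z \in S$, so $\preceq$ is total. If $z$ witnesses $g \preceq g'$ and $k \in H$, write $k^{-1}z=xy^{-1}$ with $x,y \in S$. Then $kx=zy$, so $x$ witnesses $gk \preceq g'k$. Finally, $1 \preceq s$ for $s \in S$ because $X_z \sqsubseteq X_sX_z$.

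By right invariance, $H_0=\{g: 1 \preceq g \preceq 1\}$ is a subgroup. Suppose that $s \in H_0$ is infinitely factorable, with $s_n,b_n$ as above. If $s_n \in H_0$, then $1 \preceq b_n \preceq s_{n+1}b_n=s_n$, so $b_n \in H_0$ and hence $s_{n+1} \in H_0$. Thus all $s_n$ and $b_n$ lie in $H_0$.

Let $n$ be given by Proposition \ref{cover} for the orders $X_{s_n}$ and $X_{b_n}$. Let $z$ witness both $s_n \preceq 1$ and $s_nb_n \preceq 1$. Taking $Y=X_z$ gives $s_nz=s_nb_nz$. So $b_n=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
One direction is Theorem \ref{groupcase}. Conversely, suppose $S$ is representable. By hypothesis every element of $S$ is infinitely factorable. Let $\Omega$ be the linear order of equivalence classes of the preorder in Theorem \ref{preorder}, and let $q_0$ be the class of $1$. Then $H$ acts on $\Omega$ on the right by automorphisms, and $q_0s>q_0$ for all $s \in S$.

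We use the standard right order on the automorphism group of $\Omega$. Fix a well-ordering of the set $\Omega$ that begins with $q_0$, and compare two automorphisms by their values at the first point where they differ. Every $s \in S$ acts as a positive element, so the action is a group length.
\end{proof}

For Theorem B we use a result of Rhemtulla \cite{Rhemtulla}; see also Formanek \cite{Formanek}. The abelian case is an elementary application of Zorn's lemma.

\begin{cited}
(Rhemtulla) In a torsion-free nilpotent group, every subsemigroup that omits the identity is contained in the positive cone of some right order.
\end{cited}

\begin{proof}[Proof of Theorem B]
In a nontrivial group the identity is infinitely factorable: take $b_n=b \neq 1$ and $s_n=b^{-n}$. Since $1 \prec 1$ is impossible, Theorem \ref{preorder} shows that a representable semigroup contains no nontrivial group.

Conversely, let $S$ be a subsemigroup of a nilpotent group $N$. This includes the cancellative commutative case. Suppose $S$ contains no nontrivial group. Then $S\setminus\{1\}$ is closed under products and has no element of finite order. The elements of finite order in $N$ form a normal subgroup $T$, and $N/T$ is torsion-free and nilpotent. The image of $S\setminus\{1\}$ in $N/T$ omits the identity, so Rhemtulla's theorem makes the quotient map a group length. Represent $S\setminus\{1\}$ by Theorem \ref{groupcase}, and add the one-point order if $1 \in S$.
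\end{proof}

Theorem B fails for virtually abelian groups, so groups are not the only obstruction to representing cancellative semigroups.

\begin{example}
Let $D$ be the group of maps $x \mapsto \pm x+q$ of $\mathbb{Q}$, and let $T^+$ be the set of positive translations. Consider the subsemigroup
\[
S=(\mathbb{Q}_{>0}\times D)\cup(\{0\}\times T^+)
\]
of $\mathbb{Q}\times D$. It has no idempotent, and it satisfies the hypotheses of Theorem A. Suppose $d$ is a group length on $S$. For a reflection $r$, the elements $(1,r)$ and $(1,\mathrm{id})$ commute and have the same square. Right-ordered groups are torsion-free, so $d(1,r)=d(1,\mathrm{id})$. Write $t \in T^+$ as a product $rr'$ of reflections. Then $(1,r)(1,r')=(0,t)(1,\mathrm{id})^2$, which forces $d(0,t)=1$. Hence $S$ has no group length and is not representable.
\end{example}

\section{The complexity of the representation problem}

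\subsection{Undecidability}
A group cannot be represented, but its product with a positive cone can. This is enough to encode its word problem.

\begin{proof}[Proof of Theorem C]
By the Novikov--Boone theorem \cite[Chapter 12]{Rotman}, there is a finitely presented group $K$ with undecidable word problem. Present $K$ as a monoid, with generators $a_1,\ldots,a_n$ and finitely many relations $r_j=1$, where the words $r_j$ are nonempty. For a word $w$ in the generators, let $w(x)$ be the same word in variables $x_1,\ldots,x_n$, and let $|w|$ be its number of symbols. With two further variables $t$ and $z$, let $\Sigma$ consist of the equations
\[
tx_i=x_it, \qquad r_j(x)=t^{|r_j|}, \qquad tzt=z.
\]
We claim that $w=1$ in $K$ if and only if every solution of $\Sigma$ in order types satisfies
\begin{equation}\label{test}
w(x)\,z=t^{|w|}z.
\end{equation}

Suppose $w=1$ in $K$. Then there is a sequence $w=w_0,\ldots,w_m=\emptyset$ in which each step inserts or deletes some $r_j$. Choose $M$ larger than every $|w_i|$. By the first two groups of equations, the products $w_i(x)t^{M-|w_i|}$ are all equal, so $w(x)t^{M-|w|}=t^M$. Multiplying on the right by $zt^{M-|w|}$ and using $tzt=z$ gives \eqref{test}.

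For the converse, let $\Gamma=\langle \tau,\zeta \mid \tau\zeta\tau=\zeta \rangle$ be the Klein bottle group. Each element is uniquely of the form $\tau^i\zeta^j$. The elements with $j>0$, or with $j=0$ and $i>0$, form the positive cone $\Gamma^+$ of a right order. By Theorem \ref{groupcase}, $\Gamma^+\times K$ is representable. In this semigroup the elements $x_i=(\tau,a_i)$, $t=(\tau,1)$ and $z=(\zeta,1)$ satisfy $\Sigma$, and they satisfy \eqref{test} only if $w=1$ in $K$.
\end{proof}

\subsection{Detecting well-orders}
For a nonempty order $I$, let $N_I$ be the set of nonempty finite weakly decreasing sequences in $I$. To multiply two such sequences, delete from the first all terms smaller than the leading term of the second, and concatenate. When $I$ is an ordinal, this is addition of ordinals in Cantor normal form. Associativity follows for all $I$, since it involves only finite suborders. Let $S_I=N_I\times\mathbb{Z}_2$.

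\begin{theorem}\label{wellorder}
The semigroup $S_I$ is representable if and only if $I$ is well-ordered.
\end{theorem}

\begin{proof}
If $I$ is well-ordered, then $S_I$ is left-cancellative and its first projection is an ordinal length. So Theorem \ref{ordinalcase} applies.

Suppose that $i_0>i_1>\cdots$ in $I$ and that $(X_s)$ represents $S_I$. Identify elements of $I$ with one-term sequences, and put
\[
s_n=(i_{n+1},\,n \bmod 2), \qquad b_n=(i_{n+1},1), \qquad z=(i_0,0), \qquad z'=(i_0,1).
\]
Then $s_n=s_{n+1}b_n$ and $\{s_nz,\,s_nb_nz\}=\{z,z'\}$ for every $n$. Also $X_{z'} \sqsubseteq X_z$, since $z=b_0z'$. Proposition \ref{cover}, with $Y=X_z$, gives $X_z \cong X_{z'}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
For an order $I$ on the set $\omega$, identify $N_I$ with the set of nonempty finite multisets of natural numbers. Then all the $S_I$ have the same countable underlying set, and the multiplication table of $S_I$ depends continuously on $I$. The set of well-orders of $\omega$ is not analytic \cite[Section 27]{Kechris}, so the first claim follows from Theorem \ref{wellorder}.

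For the second, take $I=\omega^*$. Every finitely generated subsemigroup of $S_I$ lies in $S_J$ for some finite $J \subseteq I$, and so is representable.
\end{proof}

By the L\"owenheim--Skolem theorem, it follows that no condition of the form ``$S$ embeds in the multiplicative reduct of a model of $\psi$'' characterizes representability, where $\psi$ is a countable first-order theory or a sentence of $L_{\omega_1\omega}$.

\section{Related Problems}

Theorem \ref{preorder} gives strict positivity only for infinitely factorable elements. This is the reason for the hypothesis on products in Theorem A.

\begin{enumerate}
\item[1.] Does every representable cancellative reversible semigroup without identity have a group length?
\end{enumerate}

Left cancellation enters the main theorem only through Lemma \ref{states}. It is not necessary for representability, since $\mathbb{Q}$ and $1+\mathbb{Q}$ form a two-element semilattice.

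\begin{enumerate}
\item[2.] Which commutative semigroups are representable?
\item[3.] Is it decidable whether a given finite semigroup is representable?
\end{enumerate}

Finally, our orders are large. For a countable semigroup with a group length we use continuum many distinct regular cardinals. Some uncountability is unavoidable in the main theorem: the semigroup $S_I$ with $|I|=2$ contains elements with $a^2x=x \neq ax$, and by \cite{Ervin} the order representing $a$ cannot be countable.

\begin{enumerate}
\item[4.] Which countable semigroups can be represented by countable orders? Does Theorem C remain true for countable orders?
\end{enumerate}

\end{document}
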